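# Temporal fluctuations at the entrainment transition of random frequency oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-size scaling in the globally coupled Kuramoto model is carried one order beyond the static, sample-dependent theory. For $N$ oscillators prepared in a self-consistent entrained state and followed over times growing as a power of $N$, the temporal variance of the order parameter $\Delta$ is derived from the equations of motion, with all errors bounded. It diverges at onset with the exponent $\gamma=1/2$ for both random and regular frequencies, in place of the values $1/4$ and $1$ proposed earlier. In the critical region, the law $\Delta\sim N^{-1/5}$ acquires a Gaussian correction of order $N^{-2/5}$ with a universal covariance.

---

Oscillators with scattered natural frequencies develop a common rhythm once their coupling $K$ exceeds a threshold $K_c$ [1,2]. In the Kuramoto model this transition is well understood at infinite size, as is the stability of the partially locked state [3,4]. A finite population is harder to describe. Its order parameter varies from one frequency sample to the next, and it also fluctuates in time, although the equations contain no noise.

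Hong, Chaté, Park and Tang [5] accounted for the first effect by holding the mean field constant and solving the self-consistency equation of each sample. They obtained $\Delta=N^{-1/5}f(kN^{2/5})$ with $k=(K-K_c)/K_c$, and checked by simulation that temporal fluctuations are smaller. How much smaller has remained unsettled. Let $\chi\sim k^{-\gamma}$ be $N$ times the temporal variance on the entrained side. Following Kuramoto and Nishikawa [6], Daido built a perturbation theory which gave $\gamma=1/4$ [7]. Later simulations gave $\gamma\simeq1$ for random frequencies and $\gamma\simeq1/4$ for regular ones [8], and the critical fluctuations in the random case were estimated at $N^{-3/10}$ [9]. The size exponent of the regular case has since been revised [10]. Most recently, Omel'chenko and Gottwald [11] found an explicit variance by neglecting the feedback of the fluctuations, an approximation that fails near $K_c$.

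In this Letter we include the feedback, bound the nonlinear remainder, and obtain $\gamma=1/2$ together with the next term of the scaling law of Ref. [5]. The force exerted by a running oscillator is, to leading order, a total time derivative. It therefore fails to excite the slow mode of rate $k$, and the fluctuations are set by the width $\sqrt k$ of the locked band. A weakness of long-term fluctuations in the coherent state was noticed in Ref. [12]. Our tools are the Möbius form of the oscillator flow [13], continuation to complex frequencies [14], and the separation into a source and a response used in Refs. [6,7].

The phases obey

$$\dot\phi_j=\omega_j-K\Delta\sin(\phi_j-\theta),\qquad \Delta e^{i\theta}=\frac1N\sum_{j=1}^N e^{i\phi_j}.\tag{1}$$

The frequency density $g$ is even and decreasing for $\omega>0$, with $g''(0)<0$. It is analytic in a strip $|{\rm Im}\,\omega|\le2\eta$, where $|g|\le C/(1+|\omega|^2)$. Gaussians and Lorentzians qualify, and $K_c=2/[\pi g(0)]$. A *random* sample is drawn independently from $g$, while a *regular* one consists of the quantiles $(j-\frac12)/N$.

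Below, $c$ and $C$ are positive constants and $\ell$ is a constant times a power of $\ln N$. All three may change from line to line. The measure $d\mu=g\,d\omega$ and the empirical measure $\mu_N$ satisfy

$$|\mu_N(I)-\mu(I)|\le\ell\big[\sqrt{\mu(I)/N}+1/N\big]\tag{2}$$

for all intervals $I$. For random samples this holds with probability tending to one, by Bernstein's inequality for the $O(N^2)$ intervals between quantiles. For regular samples the left side is at most $1/N$.

In a frame rotating at frequency $\Omega$, with $\omega$ measured from $\Omega$, the variable $z=e^{i\phi}$ and the field $h=K\Delta e^{i\theta}$ satisfy

$$\dot z=i\omega z+\tfrac12(h-h^*z^2).\tag{3}$$

For real $\omega$ this flow acts by Möbius maps of the unit disc. At constant $h=R>0$ it has the fixed point

$$\alpha=\frac{\kappa+i\omega}{R}=\frac{R}{\kappa-i\omega},\qquad\kappa=\sqrt{R^2-\omega^2}.\tag{4}$$

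We take the branch with ${\rm Re}\,\kappa\ge{\rm Im}\,\omega$ and $|\alpha|\le1$ in the upper half-plane. Locked oscillators, $|\omega|\le R$, rest at $z^0=\alpha$. Running ones have $\kappa=-iv$, with $v={\rm sgn}(\omega)\sqrt{\omega^2-R^2}$, and move as

$$z^0=\frac{\alpha+\zeta}{1+\alpha^*\zeta},\qquad\zeta=\zeta_je^{ivt},\quad|\zeta_j|=1.\tag{5}$$

Their time average is $\alpha$. In the complex form of Ref. [15], the self-consistency condition is thus

$$\frac1K=H_N(R,\Omega)\equiv\frac1{NR}\sum_j\alpha(\omega_j-\Omega).\tag{6}$$

Its real part at $\Omega=0$ is the sample equation of Ref. [5]. We write $\Delta_0=R/K$, $a=|\alpha|$ and $\varepsilon=(NR)^{-1/2}$.

Take any sequence of samples obeying (2), and any roots of (6) with $R$ bounded and $|\Omega|\le\ell\varepsilon$. Both $K$ and $R$ may depend on $N$. Start Eq. (1) from $z_j=z_j^0$, with the $\zeta_j$ independent and uniform on the circle. Observe it up to a time $T$ such that

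$$\tau\equiv RT\to\infty,\qquad T\le N^{-p}(N/R)^{1/4},\tag{7}$$

where $p>0$ is fixed and arbitrarily small. This forces $NR^3\ge N^{4p}$. An overline denotes the average over $[0,T]$, and $\delta\Delta=\Delta-\overline\Delta$. Integrating along ${\rm Im}\,\omega=\eta$, define

$$\frac1{K_R}=\int\frac{g\,d\omega}{\kappa-i\omega},\qquad D_\pm(s)=1-\frac{K_R}2\int\frac{1\pm\alpha^2}{s+\kappa}\,g\,d\omega.\tag{8}$$

Here $K_R$ is the coupling that sustains the field $R$ at infinite size. We shall prove three statements as $N\to\infty$.

i) With probability tending to one, $|\Delta(t)-\Delta_0|\le\ell\varepsilon$ throughout $[0,T]$. If $R^2T\to\infty$ or $R^2T\to0$, then $N\overline{\delta\Delta^2}/\chi(R)\to1$ in probability, where

$$\chi(R)=\frac12\int_{|\omega|>R}d\omega\,g(\omega)\,(1-a^2)^2\sum_{m\ge1}\frac{a^{2m-2}}{|D_-(imv)|^2}.\tag{9}$$

If $R^2T\to\infty$, then also $(\overline\Delta-\Delta_0)/\varepsilon\to0$ in probability.

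ii) If $R\to0$, then

$$R\chi(R)\to A=\frac{4g(0)}{b^2}\Big(2-\frac{\pi^2}6\Big),\qquad b=\frac{K_c}2\int\frac{g(0)-g(\omega)}{\omega^2}\,d\omega.\tag{10}$$

Moreover, the finite-dimensional distributions of $[\Delta(\hat t/R)-\Delta_0]/\varepsilon$ converge to those of $X(\hat t)-X(0)$. Here $X$ is the centered stationary Gaussian process with

$$\langle X(\hat t)X(0)\rangle=\frac{4g(0)}{b^2}\sum_{m\ge1}\frac1{m^2}\int_0^\infty e^{-2m\psi}\cos(m\hat t\sinh\psi)\sinh\psi\,d\psi.\tag{11}$$

iii) Such roots exist. For random samples with bounded $k\ge N^{-2/5+p}$ there is, with probability tending to one, a root asymptotic to the infinite-size value. The same is true of regular samples with bounded $k\ge N^{-2/3+p}$. For random samples at fixed $kN^{2/5}$, there is a root with $c\le N^{1/5}\Delta_0\le C$, with probability arbitrarily close to one for suitable $c$ and $C$.

At fixed $K>K_c$ the time $T$ may reach $N^{1/4-p}$, and (9) is the exact limiting variance. For the unit Gaussian, $b=K_c/2$ and $R^2\simeq8k$, so that

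$$\chi\simeq\sqrt\pi\Big(1-\frac{\pi^2}{12}\Big)k^{-1/2}.\tag{12}$$

Condition (7) allows $T$ to exceed the relaxation time $1/k$ whenever $k$ exceeds $N^{-2/7}$ by a power of $N$. Setting $D_-=1$ in (9) recovers the formula of Ref. [11]. For the unit Lorentzian, however, $D_-=(s+K_R-2)/(s+K_R-1)$, and feedback raises the variance at every coupling.

In the critical region, put $f=N^{1/5}\Delta_0$. In the sense of ii), the scaling law becomes

$$\Delta(t)\simeq N^{-1/5}f+\frac{N^{-2/5}}{\sqrt{K_cf}}\,[X(Rt)-X(0)].\tag{13}$$

For $N^{1/5}\ll T\le N^{3/10-p}$, statement i) gives $\overline{\delta\Delta^2}/\overline\Delta^{\,2}\simeq AN^{-2/5}/(K_cf^3)$.

We start the proof with the linear response. It suffices to treat subsequences along which $R$ tends to a limit $R_\infty\ge0$. Equation (8) reads $D_\pm=1-K_R\hat L_\pm$, where $\hat L_\pm$ is the Laplace transform of

$$L_\pm(t)=\frac12\int_{{\rm Im}\,\omega=\eta}(1\pm\alpha^2)e^{-\kappa t}g\,d\omega=O(e^{-\eta t}).$$

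These kernels are real, by the symmetry $\omega\to-\omega^*$, and continuous in $R\ge0$. Since $1+\alpha^2=2\kappa\alpha/R$, we have $D_+(0)=0$, and hence $D_-(0)=O(R^2)$.

Linear stability at fixed $R$ was studied in Refs. [3,4]. We need a form that remains useful as $R\to0$. For ${\rm Re}\,s>0$, move the contour to the real axis. With $g$ replaced by one, $\hat L_\pm$ equals $\pi/2$ as a principal value, as is seen by closing the contour above. We may therefore subtract $g(R)$ from $g$ and add $\pi g(R)/2$. The range $|\omega|>R$ then contributes a nonpositive real part to $\hat L_\pm$. In the remaining range put $\omega=R\sin\varphi$ and $\kappa=R\cos\varphi$. Using $K_R^{-1}=\int_{-\pi/2}^{\pi/2}g(R\sin\varphi)\cos^2\!\varphi\,d\varphi$, we find

$${\rm Re}\,D_\pm\ge K_R\int_{-\pi/2}^{\pi/2}[g(R\sin\varphi)-g(R)]\Big[\cos^2\varphi-\frac{1\pm\cos2\varphi}2\,{\rm Re}\frac{\kappa}{s+\kappa}\Big]d\varphi.\tag{14}$$

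By continuity this holds for ${\rm Re}\,s\ge0$. For $R>0$ it shows that $D_+$ vanishes there only at $s=0$, with $D_+'(0)>0$. It also gives ${\rm Re}\,D_-\ge K_R\int g(R\sin\varphi)\cos2\varphi\,d\varphi\ge cR^2$. At $R=0$, ${\rm Re}\,D_\pm$ is one minus a Poisson average of $g/g(0)$. Its only zero is again $s=0$, and $D'_\pm(0)=b$.

On ${\rm Re}\,s\ge-\eta/2$, the $D_\pm$ converge uniformly as $R\to R_\infty$ and tend to one at infinity. By Rouché's theorem there is an $\eta_1>0$ such that, for large $N$, each has at most one zero in ${\rm Re}\,s\ge-\eta_1$ and is bounded away from zero on the boundary. Write $1/D=1+K_R\hat L+K_R^2\hat L^2/D$. The last term is integrable along that boundary by Plancherel's theorem. Shifting the inversion contour shows that $1/D_\pm$ is the transform of

$$\Gamma_\pm(t)=\delta(t)+r_\pm e^{-\lambda_\pm t}+O(e^{-\eta_1t}),\tag{15}$$

with $r_\pm$ bounded and $\lambda_+=0$. If $R_\infty>0$, then $r_-=0$. If $R_\infty=0$, then $\lambda_-\simeq D_-(0)/b$ is of order $R^2$. An integration by parts now bounds the response to any forcing $J$ switched on at $t=0$:

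$$|\Gamma_\pm*J(t)|\le C\sup_{t'\le t}\Big(|J(t')|+\Big|\int_0^{t'}J\Big|\Big).\tag{16}$$

We also need to compare $K$ with $K_R$. Note that $\partial_\omega\alpha=i\alpha/\kappa$. Integrating by parts against (2) shows that replacing $\mu_N$ by $\mu$ changes $H_N$ by at most $\ell\varepsilon$ when $NR\ge1$. The resulting integral is smooth in $\Omega$ on the shifted contour, so that

$$H_N=K_R^{-1}[1-iD_+'(0)\Omega]+O(\Omega^2+\ell\varepsilon).\tag{17}$$

At our roots, therefore, $|K-K_R|\le\ell\varepsilon$.

Consider now the full dynamics, with frequencies and both measures shifted by $\Omega$. Put $h=R+u$, and suppose that $|u|\le U\equiv N^{p/2}\varepsilon$ up to a time $t\le T$. With $Q=TU$, condition (7) gives $\tau Q\le N^{-3p/2}$. Let $\alpha+y$ be the solution of (3) that starts at $\alpha$:

$$\dot y=-\kappa y-\tfrac12Ry^2+\tfrac12[u-u^*(\alpha+y)^2],\qquad y(0)=0.\tag{18}$$

Equations (1) and (6) give the exact decomposition

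$$\frac uK=\xi+\int y\,d\mu+E,\qquad \xi=\frac1N\sum_j(z_j^0-\alpha_j),\qquad E=\frac1N\sum_j(z_j-z_j^0)-\int y\,d\mu.\tag{19}$$

For ${\rm Im}\,\omega>0$, $\alpha+y$ is analytic in $\omega$ and confined to the unit disc. The integral can thus be moved to ${\rm Im}\,\omega=\eta$, where (18) is damped and $|y|\le CU$. It follows that

$$\int y\,d\mu=L_-*{\rm Re}\,u+iL_+*{\rm Im}\,u+O(U^2).\tag{20}$$

The error includes the effect of $\Omega$.

The main task is to bound $E$. The difficulty is that $u$ depends on all the $\zeta_j$, and that oscillators near $|\omega|=R$ are very sensitive to it. We show that, with probability tending to one, and simultaneously for every continuous $u$ with $|u|\le U$,

$$|E(t)|+\Big|\int_0^tE\Big|\le\ell\,\varepsilon\,\tau Q.\tag{21}$$

For real $\omega$ define

$$\sigma=\frac{|\kappa|}{|\omega|+R},\qquad\Lambda=\min(\tau,1/\sigma),\qquad w=\sigma\min(|\kappa|,1/T).$$

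Then $\sigma|\kappa|$ is the distance to the nearer band edge, and running oscillators have $a=(1-\sigma)/(1+\sigma)$. Frequencies with $\sigma<\varepsilon$ or $|\omega|>N$ have mass at most $\ell/N$ under both measures. They contribute at most $\ell T/N\le\ell\varepsilon\tau Q$ to (21), and we set them aside.

On the complex disc of radius $w/2$ about any other $\omega$, $\kappa$ continues analytically. There $|\kappa|$ and $|\alpha|$ change by bounded factors, and ${\rm Re}\,\kappa\ge-C/T$. As $\tau Q$ is small, Duhamel's formula for (18) gives $|y|\le CQ$ on this disc. Integrating (18) in time then gives $|\kappa\int_0^ty|\le CQ$.

Introduce the submultiplicative norm $\|G\|=|G|+w|\partial_\omega G|$. For a power series $G=\sum_mG_m(\omega)\zeta^m$, set $\|G\|=\sum_m\|G_m\|$. Cauchy's estimate yields

$$\|y\|\le CQ,\qquad\|F\|\le CQ\Lambda,\qquad F\equiv\int_0^t[Ry+u^*(\alpha+y)]\,dt'.\tag{22}$$

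A locked oscillator has $z=\alpha+y$. For a running one, $z$ is a disc automorphism of $\zeta_j$, equal to $\alpha+y$ at $\zeta_j=0$. By (3), $\partial z/\partial\zeta_j$ has logarithmic time derivative $i\omega-h^*z$. These facts give

$$z=\alpha+y+\frac{B\zeta}{1+q\zeta},\qquad B=(1-a^2)e^{-F},\qquad q=(\alpha+y)^*e^{-i\,{\rm Im}F},\tag{23}$$

with $1-|q|^2=|B|$. Hence $|q|$ and $a$ are at most $1-c\sigma$. From (22) and $w|\partial_\omega\alpha|\le\sigma$ we obtain

$$\|B\|\le C\sigma,\qquad\|B-1+a^2\|\le C\sigma Q\Lambda,\qquad\|q^m-\alpha^{*m}\|\le CQ\Lambda(m+\sigma m^2)e^{-c\sigma m}.$$

Also $\sum_m\|\alpha^m\|\le C/\sigma$. Summing over harmonics gives, for both kinds of oscillator,

$$\|z^0\|\le C,\qquad\|z-z^0\|\le CQ\Lambda/\sigma.\tag{24}$$

The randomness of the phases enters (21) only through the event

$$\Big|\sum_{\omega_j\in I}\zeta_j^me^{imv_jt}\Big|\le\ell\sqrt{N\mu_N(I)}\tag{25}$$

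for all intervals $I$ of retained running frequencies, all $1\le m\le N$ and all $t\le T$. This event does not involve $u$. Its probability tends to one by Hoeffding's inequality and a union bound over intervals, harmonics and a time grid of spacing $N^{-3}$. Harmonics $m>N$ are negligible, since every series used below has coefficients $O(e^{-c\sigma m})$.

Define the sampling error $S[G]=N^{-1}\sum_jG(\omega_j,\zeta_je^{iv_jt})-\int G_0\,d\mu$, so that $E=S[z-z^0]$. Cut the retained frequencies into cells $I$ of length comparable to $w$, which is at least $1/N$. Summation by parts with (2) and (25) bounds the contribution of one cell:

$$|S_I[G]|\le\ell\big[\sqrt{\mu(I)/N}+1/N\big]\sup_I\|G\|\le\ell\sqrt{|I|/N}\,\sup_I\|G\|.\tag{26}$$

In the near region $|\omega|\le2R$, $w$ is comparable to $R\sigma^2\Lambda/\tau$ and $|d\omega|$ to $R\sigma|d\sigma|$. Therefore

$$\int w^{-1/2}d\omega\le C\sqrt{R\tau},\qquad\int w^{-1/2}\frac\Lambda\sigma\,d\omega\le C\sqrt{R\tau}\int_\varepsilon^1\sqrt\Lambda\,\frac{d\sigma}\sigma\le\ell\sqrt R\,\tau.$$

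Since $\sqrt{R/N}=R\varepsilon$, summing (26) over cells gives

$$|S_{\rm near}[z^0]|\le\ell R\varepsilon\sqrt\tau,\qquad|S_{\rm near}[z-z^0]|\le\ell R\varepsilon\tau Q.\tag{27}$$

Integrating this bound in time would lose a factor $\tau$, and we use an identity instead. Differentiating (23) in $\zeta_j$ and comparing logarithmic time derivatives shows that $h^*(z-\alpha-y)=2\,\frac{d}{dt}\ln(1+q\zeta)$. Thus

$$R\int_0^t(z-z^0)\,dt'=F+2\ln\frac{1+q\zeta}{1+\alpha^*\zeta}-\int_0^tu^*z\,dt',\tag{28}$$

where the logarithm is absent for locked oscillators. The first two terms have norm at most $CQ\Lambda/\sigma$, so they obey the second bound in (27). The last has sampling error at most $Q\ell R\varepsilon\sqrt\tau$. Division by $R$ proves (21) for the near region.

In the far region $|\omega|>2R$, $w$ is comparable to $1/T$ and $\|z-z^0\|\le CQ$. Apply the first form of (26) up to $|\omega|=\sqrt{N/T}$. The mass beyond that point is at most $\ell\sqrt{T/N}$, so the far part of $E$ is at most $\ell Q\sqrt{T/N}=\ell\varepsilon\sqrt\tau\,Q$. For its time integral, write (3) as $2\dot z=-R(z-\alpha)(z+1/\alpha)+u-u^*z^2$. This gives

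$$R\int_0^t(z-z^0)\,dt'=-2\ln\frac{1+\alpha z}{1+\alpha z^0}+\int_0^t\frac{\alpha(u-u^*z^2)}{1+\alpha z}\,dt'.\tag{29}$$

Here $a\le2-\sqrt3$, so $\|\alpha z\|$ and $\|\alpha z^0\|$ are at most $a(1+2a)+o(1)<1/2$. Expanding in these quantities, the logarithm has norm at most $CQR/|\omega|$ and the integrand at most $CUR/|\omega|$. Summing (26) up to $|\omega|=N$ and dividing by $R$ again gives $\ell Q\sqrt{T/N}$. This completes the proof of (21).

The source $\xi$ is a sum of independent centered terms, and so is its time integral:

$$\int_0^t\xi\,dt'=\frac2{NR}\sum_{j\ {\rm running}}\Big[\ln(1+\alpha_j^*\zeta_je^{iv_jt'})\Big]_{t'=0}^{t'=t}.\tag{30}$$

The oscillators set aside contribute at most $\ell T/N\le\ell\varepsilon$. For the others the logarithm is bounded by $\ell a_j$, and $\sum_ja_j^2\le CNR$ by (2). Hoeffding's inequality on a fine time grid gives $|\xi|+|\int_0^t\xi|\le\ell\varepsilon$ for all $t\le T$, with probability tending to one.

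Insert (20) into (19) and replace $K$ by $K_R$ in the linear terms, at a cost $O(U^2)$. Then solve for $u$ using $\Gamma_\pm$. By (16), $\xi$ contributes at most $\ell\varepsilon$, and all other terms at most $\ell\varepsilon\tau Q+CTU^2\le CN^{-p}\varepsilon$. Since $u(0)=K\xi(0)$, the continuous function $|u|$ cannot reach $U$ before time $T$. Finally $K\Delta=|R+u|$ and $\varepsilon/R\le N^{-2p}$, so that uniformly on $[0,T]$

$$\Delta(t)=\Delta_0+\int_0^t\Gamma_-(t')\,{\rm Re}\,\xi(t-t')\,dt'+O(N^{-p}\varepsilon).\tag{31}$$

This proves the first claim of i) and reduces the rest to a linear problem.

Extending the integral in (31) to infinity gives the stationary process

$$Y(t)=\frac1N\,{\rm Re}\sum_{j\ {\rm running}}(1-a_j^2)\sum_{m\ge1}\frac{(-\alpha_j^*)^{m-1}}{D_-(imv_j)}\,\zeta_j^me^{imv_jt}.\tag{32}$$

By (15), the added piece is $O(N^{-1/2}e^{-\eta_1t})$ if $R_\infty>0$, and $e^{-\lambda_-t}Y(0)+O(N^{-1/2})$ if $R_\infty=0$. These errors are meant in root mean square over the $\zeta_j$. The covariance $N\langle Y(t)Y(0)\rangle$ is given by (9), with $g\,d\omega$ replaced by $d\mu_N$ and a factor $\cos(mvt)$ inserted.

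Now $1-a^2=2a|v|/R$, and (15) implies $|D_-(iv)|^{-2}\le C(1+v^{-2})$. The integrand of the covariance is therefore bounded by $C(1+\omega^{-2})$. If $R_\infty>0$, weak convergence of $\mu_N$ gives the limit directly.

If $R_\infty=0$, put $|\omega|=R\cosh\psi$, so that $a=e^{-\psi}$ and $D_-(imv)\simeq ibmv$. Then $R^2$ times the integrand tends to $2b^{-2}\sum_mm^{-2}e^{-2m\psi}\cos(m\hat t\sinh\psi)$, where $\hat t=Rt$. By (2), $\mu_N/R$ tends to $g(0)$ times Lebesgue measure in the variable $\omega/R$. The range $|\omega|>MR$ contributes only $O(R+1/M)$ to the covariance of $Y/\varepsilon$. This yields (11). The same computation with $g\,d\omega$ yields (10), because

$$\sum_{m\ge1}\frac1{m^2(4m^2-1)}=2-\frac{\pi^2}6.$$

Each oscillator contributes at most $C/(NR^2)=o(\varepsilon)$ to $Y$, by (15). Hence $Y/\varepsilon$ is asymptotically Gaussian by Lindeberg's theorem, and its fourth cumulants tend to zero. With (31), this proves ii).

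For any $R_\infty$, the limiting covariance decays at large $\hat t$ by the Riemann–Lebesgue lemma. The averages of $Y/\varepsilon$ and $Y^2/\varepsilon^2$ over a long but fixed interval of $\hat t$ thus have arbitrarily small limiting variances. Stationarity and the triangle inequality extend this to the whole interval $[0,\tau]$. The added piece has time-averaged square $o(\varepsilon^2)$ if $R^2T\to\infty$. It is constant up to $o(\varepsilon)$ if $R^2T\to0$. In both cases it drops out of $\overline{\delta\Delta^2}$, and i) follows.

It remains to find the roots. The Poincaré–Miranda theorem gives one in any rectangle of the $(R,\Omega)$ plane on which ${\rm Re}\,H_N-1/K$ has opposite signs on one pair of opposite sides, and ${\rm Im}\,H_N$ on the other. By (17), the second condition holds at $\Omega=\pm\ell\varepsilon$ for a high enough power of $\ln N$. For the first, note that

$$K_R^{-1}=K_c^{-1}-\frac{\pi|g''(0)|}{16}R^2+O(R^4),\qquad \frac{dK_R^{-1}}{dR}\le-cR.$$

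If $k\ge N^{-2/5+p}$, moving $R$ from its infinite-size value by a fraction $\pm1/\ln N$ outweighs the error in (17). Regular samples are symmetric, so $H_N(R,0)$ is real and differs from $K_R^{-1}$ by $O(1/NR)$. For them $k\ge N^{-2/3+p}$ suffices.

In the critical region put $R=\rho N^{-1/5}$. By the central limit theorem, jointly at finitely many $\rho$,

$$N^{2/5}\Big[{\rm Re}\,H_N(R,0)-\frac1K\Big]\to\frac{kN^{2/5}}{K_c}-\frac{\pi|g''(0)|}{16}\rho^2+\frac{W(\rho)}{\sqrt\rho}.\tag{33}$$

The $W(\rho)$ are centered Gaussians with variance $\frac43g(0)$, as in Ref. [5]. Their covariance lies between $0$ and $2g(0)\sqrt{\rho'/\rho}$ for $\rho'<\rho$. Among many widely separated small values of $\rho$, one therefore has $W>1$ with probability close to one, and (33) exceeds $1$ there. At a large enough $\rho$ it is below $-1$, again with probability close to one.

These signs persist for $|\Omega|\le\ell\varepsilon$. Indeed, the shift changes ${\rm Re}\,\alpha$ by a function supported in $|\omega|\le2R$ with total variation $O(\sqrt{|\Omega|/R})$. By (2), the sampling error of ${\rm Re}\,H_N$ then changes by $o(\varepsilon)$, while its mean changes by $O(\Omega^2)$. This proves iii).

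To conclude, we have derived the temporal fluctuations of the entrained state from the finite-$N$ equations of motion. Their exponent is $\gamma=1/2$ for both samplings, and in the critical region they add a term of order $N^{-2/5}$ to the sample value $N^{-1/5}f$. The results concern prepared states and the times (7). They do not determine the limit $T\to\infty$ at fixed $N$ sought in simulations [8], where passages between different roots may contribute. Extrapolating (10), the fluctuations become as large as the mean at $\Delta\sim N^{-1/3}$. This lies just outside the range of our proof, but it agrees with the critical decay exponent $0.325(15)$ measured for regular samples [10].

---

[1] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, Berlin, 1984).

[2] S. H. Strogatz, Physica D **143**, 1 (2000).

[3] R. Mirollo and S. H. Strogatz, J. Nonlinear Sci. **17**, 309 (2007).

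[4] H. Dietert, B. Fernandez, and D. Gérard-Varet, Commun. Pure Appl. Math. **71**, 953 (2018).

[5] H. Hong, H. Chaté, H. Park, and L.-H. Tang, Phys. Rev. Lett. **99**, 184101 (2007).

[6] Y. Kuramoto and I. Nishikawa, J. Stat. Phys. **49**, 569 (1987).

[7] H. Daido, Prog. Theor. Phys. **81**, 727 (1989); J. Stat. Phys. **60**, 753 (1990).

[8] H. Hong, H. Chaté, L.-H. Tang, and H. Park, Phys. Rev. E **92**, 022122 (2015).

[9] L.-H. Tang, J. Stat. Mech. (2011) P01034.

[10] S.-C. Park and H. Park, Phys. Rev. E **110**, 034216 (2024).

[11] O. E. Omel'chenko and G. A. Gottwald, arXiv:2511.03700.

[12] I. Nishikawa, G. Tanaka, T. Horita, and K. Aihara, Chaos **22**, 013133 (2012).

[13] S. Watanabe and S. H. Strogatz, Physica D **74**, 197 (1994); S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, Chaos **19**, 043104 (2009).

[14] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).

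[15] O. E. Omel'chenko and M. Wolfrum, Phys. Rev. Lett. **109**, 164101 (2012).
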